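\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Condensed groups and elementary equivalence]{Condensed groups, Hopfian groups and elementary equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the first-order theory of a finitely generated group with the position of its generating tuples in the space of marked groups. Our results are these:
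\begin{enumerate}
\item A finitely generated group that is not condensed can be elementarily equivalent to continuum many condensed groups. This answers a question of Osin.
\item A finitely generated Hopfian group can be elementarily equivalent to a finitely generated non-Hopfian group.
\item If a countable subgroup of a countably infinite Cartesian power contains the direct sum, then its theory is unchanged by projection to a generic set of coordinates.
\end{enumerate}
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we show that the first-order theory of a finitely generated group does not determine whether the group is condensed. Here a finitely generated group is called \emph{condensed} if its isomorphism class in the space of marked groups has no isolated points.

\smallskip The notion is due to Osin \cite{O1}. He proved that the isomorphism relation on a closed invariant set of marked groups is smooth precisely if the set contains no condensed group. He also proved that the closure of the isomorphism class of a condensed group contains continuum many elementarily equivalent groups. In \cite[Question~7.2]{O1} he asked whether being condensed is itself invariant under elementary equivalence of finitely generated groups. The answer is negative.

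\begin{thm}\label{thma}
There exists a finitely generated group that is not condensed and that is elementarily equivalent to $2^{\aleph_0}$ pairwise non-isomorphic condensed quotients of itself.
\end{thm}

The same family of groups settles the corresponding question for the Hopf property. Recall that a group is \emph{Hopfian} if all of its surjective endomorphisms are injective.

\begin{thm}\label{thmb}
There exists a finitely generated non-Hopfian group that is elementarily equivalent to $2^{\aleph_0}$ pairwise non-isomorphic Hopfian quotients of itself.
\end{thm}

Two neighboring questions from \cite{O1} have been answered before. Osin \cite{O2} constructed finitely presented condensed groups, and Kharlampovich, Miasnikov and Osin \cite{KMO} showed that being condensed is not a quasi-isometry invariant. The large families of elementarily equivalent groups in \cite{O1} and \cite{KMO} come from a zero-one law, which compares generic groups with one another. For Theorem~\ref{thma} we have to compare generic groups with one particular group that is not generic. Neither theorem has a linear example. Indeed a finitely generated group that is elementarily equivalent to a linear group is linear, and is therefore Hopfian and, by \cite{O1}, not condensed.

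\smallskip The proofs use a finitely presented group $D_0$ and a group $L$ for which we can list the kernels of all epimorphisms $D_0\to L$. There are infinitely many, and the image of $D_0$ in the corresponding Cartesian power of $L$ contains the direct sum. If every kernel is used, then no other marking of this image is close to the given one. If infinitely many kernels are used and infinitely many are omitted, then we can trade a used one for an omitted one, and the image is condensed. A back-and-forth argument in the manner of Feferman and Vaught \cite{FV} shows that generic omissions do not change the theory.

\smallskip Finitely generated subgroups of Cartesian products that contain the direct sum go back to B.~H.~Neumann \cite{N}, and finitely generated groups with infinitely many isomorphic direct factors to Tyrer Jones \cite{J} and Meier \cite{M}. Our group $L$ is built from a matrix group with an automorphism that shifts its center. Apart from the size of the matrices this group is taken from Thom \cite{T}, who follows Abels \cite{A} and de Cornulier \cite{C}.

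\smallskip We begin with two tests for deciding whether a group is condensed, and then prove the result on Cartesian powers. Sections~\ref{secmatrix} and~\ref{secamalgam} contain the construction of $L$ and the list of epimorphisms. The two theorems are deduced in the last section.

\section{Isomorphism classes of marked groups}

A \emph{$k$-marked group} is a group together with a generating $k$-tuple, up to isomorphisms that respect the tuples. Equivalently it is a normal subgroup of the free group $F_k$. The set $\mathcal G_k$ of $k$-marked groups carries the topology in which $N_i\to N$ iff every element of $N$ lies in almost all $N_i$ and every other element lies in only finitely many $N_i$. Throughout, ``almost all'' means all but finitely many.

Appending the trivial element to a tuple identifies $\mathcal G_k$ with an open and closed subset of $\mathcal G_{k+1}$. The union $\mathcal G$ of these spaces is the \emph{space of marked groups}. For a finitely generated group $G$ we write $[G]\subset\mathcal G$ for the set of marked groups whose underlying group is isomorphic to $G$. By \cite[Corollary~6.1]{O1} the set $[G]$ is either discrete or has no isolated points. The group $G$ is condensed in the second case.

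\begin{prop}\label{tests}
Let $D$ be a finitely generated group, $N$ a normal subgroup of $D$ and $G=D/N$.
\begin{enumerate}
\item If $N$ is the limit of normal subgroups $N_i\neq N$ of $D$ with $D/N_i\cong G$, then $G$ is condensed.
\item If $D$ is finitely presented and every epimorphism $D\to G$ has kernel $N$, then $G$ is Hopfian and not condensed.
\end{enumerate}
\end{prop}

\begin{proof}
A generating $k$-tuple of $D$ identifies the set of normal subgroups of $D$ with a subspace of $\mathcal G_k$. In case (1) it follows that $[G]$ is not discrete. In case (2) this subspace is open, as it is defined by finitely many relations, and it meets $[G]$ in a single point. Thus $G$ is not condensed. Moreover the composite of $D\to G$ with a surjective endomorphism of $G$ has kernel $N$, so the endomorphism is injective.
\end{proof}

\section{Elementary equivalence of subgroups of Cartesian powers}

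In this section $B$ is a group, $J$ is a countably infinite set and $G$ is a countable group with
\[\textstyle\bigoplus_J B\le G\le B^J.\]
Thus an element of $G$ remains in $G$ if finitely many of its coordinates are changed. For $Y\subset J$ we denote the image of $G$ in $B^Y$ by $G|_Y$. It contains $\bigoplus_Y B$.

\smallskip We regard groups as structures with the single ternary relation $xy=w$, which does not affect elementary equivalence. The \emph{$m$-type} of a $k$-tuple in $B$ is the set of formulas of quantifier rank at most $m$ that it satisfies. We use three standard facts, see \cite[Section~3.3]{H}. For given $k$ and $m$ there are only finitely many $m$-types. Each of them is defined by a single formula. Finally, if $\bar b$ and $\bar c$ have the same $(m+1)$-type, then for every $b\in B$ there is $c\in B$ such that $(\bar b,b)$ and $(\bar c,c)$ have the same $m$-type.

\smallskip For a tuple $\bar g$ in $G$ we write $\bar g(j)$ for the tuple of $j$-th coordinates. We call $Y\subset J$ \emph{large} if it has infinite intersection with every infinite set of the form
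\[\{j\in J\mid B\models\varphi(\bar g(j))\},\]
where $\varphi$ is a formula and $\bar g$ is a tuple in $G$. There are countably many such sets, and $J$ is one of them. Hence large sets are infinite, and they form a comeager subset of the Cantor space $2^J$.

\begin{thm}\label{generic}
If $Y\subset J$ is large, then $G$ and $G|_Y$ are elementarily equivalent.
\end{thm}

\begin{proof}
Let $\bar g$ and $\bar h$ be tuples of the same length in $G$ and in $G|_Y$. We say that they are \emph{$m$-matched} if the following hold:
\begin{enumerate}
\item[(i)] $\bar g(j)=\bar h(j)$ for almost all $j\in Y$.
\item[(ii)] There is a bijection $\beta\co J\to Y$ such that $\bar g(j)$ and $\bar h(\beta(j))$ have the same $m$-type for all $j\in J$.
\end{enumerate}
Condition (ii) says that every $m$-type occurs equally often among the coordinates of $\bar g$ and of $\bar h$. The empty tuples are $m$-matched for all $m$, since $Y$ is infinite. An atomic formula holds in a subgroup of a Cartesian power iff it holds in every coordinate, so matched tuples satisfy the same atomic formulas. By the theorem of Ehrenfeucht and Fra\"{\i}ss\'e it remains to check the following. If $\bar g$ and $\bar h$ are $(m+1)$-matched and one of them is extended by an element, then the other can be extended so that the new tuples are $m$-matched. Fix a bijection $\beta$ that preserves $(m+1)$-types.

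\smallskip Suppose first that $g\in G$ is given. Call an $m$-type \emph{frequent} if it is the $m$-type of $(\bar g,g)(j)$ for infinitely many $j\in J$, and \emph{rare} otherwise. The set $J_0$ of all $j$ for which $(\bar g,g)(j)$ has rare type is finite. Hence so is
\[F=\beta(J_0)\cup(J_0\cap Y)\cup\{j\in Y\mid \bar g(j)\neq\bar h(j)\}.\]
For $j\in Y\setminus F$ put $h(j)=g(j)$. For $j\in F$ choose $h(j)$ such that $(\bar h,h)(j)$ has the same $m$-type as $(\bar g,g)(\beta^{-1}(j))$. Then $h\in G|_Y$ and (i) holds for the extended tuples. The tuple $(\bar h,h)(j)$ has rare type iff $j\in\beta(J_0)$, so every rare type occurs equally often on both sides. As $Y$ is large, every frequent type occurs for $(\bar g,g)$ at infinitely many points of $Y\setminus F$, and at these points the two extended tuples agree. Thus (ii) holds as well.

\smallskip Suppose now that $h\in G|_Y$ is given, and lift it to $g'\in G$. Define frequent types, rare types and the finite set $J_0$ as before, using $(\bar g,g')$. By (i) and the largeness of $Y$, every frequent type occurs infinitely often for $(\bar h,h)$. By (i) the set $Y_0$ of all $j\in Y$ for which $(\bar h,h)(j)$ has rare type is finite. Put $F=J_0\cup\beta^{-1}(Y_0)$. For $j\in J\setminus F$ put $g(j)=g'(j)$, and for $j\in F$ choose $g(j)$ such that $(\bar g,g)(j)$ has the same $m$-type as $(\bar h,h)(\beta(j))$. Then $g\in G$ and (i) holds. The tuple $(\bar g,g)(j)$ has rare type iff $\beta(j)\in Y_0$, and every frequent type still occurs infinitely often for $(\bar g,g)$. This gives (ii).
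\end{proof}

\section{A matrix group over Laurent polynomials}\label{secmatrix}

In this section we construct a central extension $P$ of a linear group and describe the generating tuples of $P$ that satisfy a suitable finite set of relations.

\medskip Let $R=\F_3[t,t^{-1}]$ and $\K=\F_3(t)$. The ring $R$ is Euclidean. Its group of units is
\[U=\{\pm t^n\mid n\in\Z\},\]
and we put $\deg(\pm t^n)=n$. Let $\lambda\co R\to\F_3$ assign to a Laurent polynomial its constant term. A ring automorphism $\sigma$ of $R$ sends $t$ to $\pm t^{\pm1}$, so $\lambda\circ\sigma=\lambda$.

\smallskip Let $A$ be the group of all $6\times 6$ matrices over $R$ of block form
\[
\begin{pmatrix}1&y&r\\0&g&x\\0&0&1\end{pmatrix},\qquad g\in\SL_4(R),
\]
compare \cite[Section~2]{T}. We number rows and columns from $0$ to $5$ and write $e_{ij}(r)$ for the elementary matrices. The elements $c(r)=e_{05}(r)$ form a central subgroup $C$ of $A$. Let $q\co A\to Q=A/C$ be the quotient map. We have
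\[Q=(V\oplus V^*)\rtimes\SL_4(R),\]
where $V=R^4$ is the natural module and $V^*$ is its dual. The center of $Q$ is trivial, because $\SL_4(R)$ acts faithfully on $V$ and $-I$ fixes no non-zero element of $V\oplus V^*$. The upper left and lower right $5\times5$ blocks embed $Q$ in $\GL_5(\K)\times\GL_5(\K)$, so $Q$ is linear. Finally we identify $\Phi=\Alt(4)$ with the group of even permutation matrices in $\SL_4(R)\le A$.

\begin{lem}\label{gens}
The group $A$ is generated by
\[X=\{e_{12}(1),\,e_{23}(1),\,e_{34}(1),\,e_{41}(1),\,e_{41}(t^{\pm1}),\,e_{01}(1),\,e_{45}(1)\},\]
and $x^3=(xx')^9=1$ for all $x,x'\in X$. Moreover $A$ is perfect and is the normal closure of $\Phi$.
\end{lem}

\begin{proof}
We use the relation $[e_{ij}(r),e_{jk}(s)]=e_{ik}(rs)$ for distinct $i,j,k$. The first four elements of $X$ yield all $e_{ij}(1)$ with $1\le i\ne j\le4$. It follows that for these $i,j$ the set of all $r$ with $e_{ij}(r)\in\langle X\rangle$ does not depend on $i,j$ and is a subring. It contains $t^{\pm1}$, so it is $R$. As $R$ is Euclidean, $\langle X\rangle$ contains $\SL_4(R)$. The last two elements of $X$ then yield all $e_{0j}(r)$ and all $e_{i5}(r)$. Hence $\langle X\rangle=A$.

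Any two elements of $X$ become upper unitriangular after a permutation of the indices, which gives the relations. The group $\SL_4(\F_3)$ is quasisimple, so the normal closure of $\Phi$ contains it. Every element of $X$ is a commutator of an element of $\SL_4(\F_3)$ and an element of $A$, in one order or the other. This proves the last assertion.
\end{proof}

Let $\mathcal A$ be the group of all automorphisms $\alpha$ of $A$ for which there are $v\in U$ and $\sigma\in\Aut(R)$ such that
\begin{equation}\label{eq:alpha}
\alpha(c(r))=c(v\,\sigma(r))\quad\text{for all }r\in R.
\end{equation}
We will need a theorem of O'Meara \cite{OM}. It states that if $\mathfrak o$ is an integral domain with field of fractions $\Bbbk$ and $n\ge3$, then every automorphism of $\SL_n(\mathfrak o)$ has one of the forms
\[g\mapsto\chi(g)\,h\,\sigma(g)\,h^{-1},\qquad g\mapsto\chi(g)\,h\,(\sigma(g)^{T})^{-1}h^{-1}.\]
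Here $\sigma\in\Aut(\Bbbk)$, $h\in\GL_n(\Bbbk)$, and $\chi$ is a homomorphism to the scalars.

\begin{lem}\label{lift}
Every automorphism of $Q$ is induced by an element of $\mathcal A$.
\end{lem}

\begin{proof}
The following automorphisms of $A$ lie in $\mathcal A$:
\begin{enumerate}
\item[(a)] inner automorphisms,
\item[(b)] conjugation by $\diag(a,h,b)$, where $a,b\in U$ and $h\in\GL_4(R)$,
\item[(c)] automorphisms of $R$ applied to all entries,
\item[(d)] the inverse transpose followed by exchanging the indices $0$ and $5$.
\end{enumerate}
Let $\beta\in\Aut(Q)$. We reduce $\beta$ to the identity by composing it with automorphisms induced by these.

The subgroup $M=V\oplus V^*$ is characteristic in $Q$, because it contains every normal elementary abelian $3$-subgroup. Indeed the image of such a subgroup in $\SL_4(R)$ consists of commuting unipotent matrices. Its fixed space in $\K^4$ is therefore non-zero. This space is $\SL_4(R)$-invariant, so it is all of $\K^4$.

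The automorphism of $Q/M$ induced by $\beta$ fixes the unique non-trivial central element $-I$. All elements of the coset $M\cdot(-I)$ are conjugate under $M$, since $2$ is invertible in $R$. Using (a) we may thus assume that $\beta(-I)=-I$. Then $\beta$ preserves the centralizer of $-I$, which is $\SL_4(R)$.

We apply O'Meara's theorem to this restriction. As $\SL_4(R)$ is perfect, $\chi$ is trivial. The additive span of $\SL_4(R)$ is the matrix ring $M_4(R)$, so $hM_4(\sigma(R))h^{-1}=M_4(R)$. Comparing scalar matrices gives $\sigma(R)=R$. Hence $hR^4$ is an $M_4(R)$-submodule of $\K^4$, and so it is of the form $\mathfrak a\oplus\mathfrak a\oplus\mathfrak a\oplus\mathfrak a$ for a fractional ideal $\mathfrak a$. As $\mathfrak a$ is principal, a scalar multiple of $h$ lies in $\GL_4(R)$. Using (b), (c) and (d) we may now assume that $\beta$ is the identity on $\SL_4(R)$.

Then $\beta$ acts on $M$ as an automorphism of $\Z[\SL_4(R)]$-modules. The element $\xi=(e_{12}(1)-1)(e_{23}(1)-1)$ of the group ring annihilates $V^*$ and maps $V$ onto its first coordinate axis. Thus $V$ is the submodule generated by $\xi M$, and $\beta(V)=V$. Reversing the two factors of $\xi$ shows in the same way that $\beta(V^*)=V^*$. An additive automorphism of $R^4$ that commutes with $M_4(R)$ is multiplication by a unit. Hence $\beta$ is induced by an automorphism of type (b) with $h=I$.
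\end{proof}

We now put
\[P=A/c(\ker\lambda)\]
and denote the image of $c(1)$ by $z$. Thus $P$ is perfect, $z$ is central of order $3$, and $P/\zz=Q$. For $u\in U$ let $\theta_u\in\mathcal A$ be conjugation by $\diag(u,I,1)$, and let
\[\pi_u\co A\to P\]
be $\theta_u$ followed by the quotient map. The generating tuples $\pi_u(X)$ of $P$ differ only in the image of $e_{01}(1)$. All $\pi_u$ restrict to the same embedding of $\Phi$, by which we regard $\Phi$ as a subgroup of $P$. We have
\begin{equation}\label{eq:pi}
\pi_u(c(r))=z^{\lambda(ur)}\quad\text{and}\quad\ker\pi_u=\{c(r)\mid\lambda(ur)=0\}.
\end{equation}
In particular $\ker\pi_u$ determines $\deg u$.

\smallskip Let $\alpha\in\mathcal A$ be as in \eqref{eq:alpha} and put $u^\alpha=\sigma^{-1}(uv)$. Since $\lambda(uv\sigma(r))=\lambda(u^\alpha r)$, the epimorphisms $\pi_u\alpha$ and $\pi_{u^\alpha}$ agree on $C$, and $C$ contains both kernels. Hence
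\begin{equation}\label{eq:twist}
\pi_u\alpha=\gamma\,\pi_{u^\alpha}\quad\text{for some }\gamma\in\Aut(P)\text{ with }\gamma(z)=z.
\end{equation}
Note also that there is an isometry $f_\alpha$ of $\Z$, that is a map $n\mapsto\pm n+k$, such that
\begin{equation}\label{eq:deg}
\deg u^\alpha=f_\alpha(\deg u)\quad\text{for all }u\in U.
\end{equation}

Recall that a group has \emph{property FA} if each of its actions on a tree without inversions fixes a vertex.

\begin{prop}\label{cover}
There exist a finitely presented group $A_0$ containing $\Phi$ and an epimorphism $\rho\co A_0\to A$ that is the identity on $\Phi$, with the following properties.
\begin{enumerate}
\item $A_0$ is perfect and is the normal closure of $\Phi$.
\item $A_0\times\Z/3$ has property FA.
\item Every epimorphism $A_0\to Q$ is of the form $q\alpha\rho$ with $\alpha\in\mathcal A$.
\item Every epimorphism $A_0\to P$ is of the form $\gamma\pi_u\rho$ with $u\in U$, $\gamma\in\Aut(P)$ and $\gamma(z)=z$.
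\end{enumerate}
\end{prop}

\begin{proof}
We put $A_0=\langle X\mid W\rangle$, where $W$ is a finite set of relations of $A$ chosen as follows. First represent the elements of $\Phi$ by words in $X$ and include their multiplication table. This lifts $\Phi$ to $A_0$. By Lemma~\ref{gens} finitely many further relations give (1).

Next include the relations $x^3=(xx')^9=1$ for $x,x'\in X$. Then $A_0\times\Z/3$ has a finite generating set whose elements and pairwise products have finite order, and therefore fix a vertex in any tree. This implies (2) by \cite[I.6.5, Corollary~2]{S}.

Finally, each relation of $A$ defines a Zariski closed subset of $\GL_{10}(\K)^X$. By Hilbert's basis theorem the intersection of all these sets is the intersection of finitely many of them. We include the corresponding relations. As $Q\le\GL_{10}(\K)$, every homomorphism $A_0\to Q$ now factors through $\rho$.

An epimorphism $A\to Q$ kills $C$, because $Q$ has trivial center. It thus induces a surjective endomorphism of $Q$. This is an automorphism, since finitely generated linear groups are Hopfian by Malcev's theorem. So (3) follows from Lemma~\ref{lift}.

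Let $\psi\co A_0\to P$ be an epimorphism. By (3) there is $\alpha\in\mathcal A$ such that $\psi$ and $\pi_1\alpha\rho$ agree modulo the central subgroup $\zz$. They therefore differ by a homomorphism $A_0\to\zz$, which is trivial by (1). Now (4) follows from \eqref{eq:twist}.
\end{proof}

\section{Epimorphisms onto an amalgamated product}\label{secamalgam}

We next embed $P$ in a group that is normally generated by $z$. Let $S=\Alt(7)$. We identify $\Phi$ with the alternating group on $\{1,2,3,4\}$ and $z$ with the cycle $(5\,6\,7)$. Then
\[E=\Phi\times\zz\]
is a subgroup of both $P$ and $S$. We consider the amalgamated products
\begin{align*}
D_0&=(A_0\times\zz)*_E S,& L&=P*_E S,\\
D&=(A\times\zz)*_E S,& T&=(Q\times\zz)*_E S.
\end{align*}
In the three direct products, $\zz$ is a new factor of order $3$. The group $D_0$ is finitely presented. The maps $\rho$, $q$, $\theta_u$ and $\pi_u$ extend by the identity on $S$ to epimorphisms
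\[\rho\co D_0\to D,\qquad q\co D\to T,\qquad\theta_u\co D\to D,\qquad\pi_u\co D\to L.\]
Each $\theta_u$ is an automorphism, and $\pi_u\theta_v=\pi_{uv}$. As $S$ is simple, Proposition~\ref{cover}(1) shows that each of the four groups is the normal closure of any non-trivial element of $S$.

\begin{lem}\label{tree}
Let $K$ be one of the groups $P$ and $Q\times\zz$, and let $\psi\co D_0\to K*_ES$ be an epimorphism. After composing $\psi$ with an inner automorphism we have $\psi(S)=S$, $\psi(E)=E$ and $\psi(A_0)=[K,K]$.
\end{lem}

\begin{proof}
The restriction of $\psi$ to $S$ is injective, as otherwise $\psi$ would be trivial. The finite group $\psi(S)$ is conjugate into $K$ or into $S$.

The group $K$ has no element of order $7$. Indeed $K$ maps to $\SL_4(R)$ with kernel a $3$-group. The characteristic polynomial of an element of finite order in $\SL_4(R)$ has coefficients that are algebraic over $\F_3$, and hence lie in $\F_3$. But a primitive seventh root of unity has degree $6$ over $\F_3$. We may therefore assume that $\psi(S)=S$.

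Let $v$ be the vertex of the Bass--Serre tree of $K*_ES$ with stabilizer $S$. By Proposition~\ref{cover}(2) the group $H=\psi(A_0\times\zz)$ fixes a vertex $w$. As $\psi$ is onto, $w\neq v$. After a conjugation by an element of $S$, the segment $I=[v,w]$ starts with the base edge, which has stabilizer $E$ and ends at the vertex with stabilizer $K$. The group $\psi(E)$ fixes $I$ and has the same order as $E$. It follows that $\psi(E)=E$ and that every edge of $I$ has stabilizer $E$.

Thus every element of $\Stab(v)\setminus E$ moves the first edge of $I$, and every element of $\Stab(w)\setminus E$ moves the last one. As $\psi$ is onto, any element $h\notin E$ of $K*_ES$ is a product $h_1\cdots h_k$ of $k\ge1$ elements taken alternately from these two sets. The segments
\[I,\ h_1I,\ h_1h_2I,\ \ldots,\ hI\]
then form a path without backtracking. Hence $h$ fixes no interior vertex of $I$. As every vertex stabilizer has more than $|E|$ elements, $I$ has no interior vertex.

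We have shown that $E\le H\le K$. By the normal form theorem $\langle H,S\rangle\cap K=H$, so $H=K$. As $A_0$ is the commutator subgroup of $A_0\times\zz$, it follows that $\psi(A_0)=[K,K]$.
\end{proof}

\begin{prop}\label{list}
For every epimorphism $\psi\co D_0\to L$ there is $u\in U$ such that $\ker\psi=\ker(\pi_u\rho)$.
\end{prop}

\begin{proof}
We are free to compose $\psi$ with automorphisms of $L$. By Lemma~\ref{tree} we may assume that $\psi(S)=S$, $\psi(E)=E$ and $\psi(A_0)=P$. Then $\psi|_S$ is conjugation by an element $s\in\Sym(7)$ that normalizes $E$. Such an element preserves the two orbits of $E$, so $s=(s_1,s_2)\in\Sym(4)\times\Sym(3)$.

Regard $s_1$ as a permutation matrix. Conjugation by $\diag(\sgn s_2,s_1,1)$ is an automorphism of $A$ that preserves $c(\ker\lambda)$. The induced automorphism of $P$ acts on $\Phi$ by $s_1$ and sends $z$ to $z^{\sgn s_2}$, so it agrees on $E$ with conjugation by $s$. Hence $\psi|_S$ extends to an automorphism of $L$ that preserves $P$. Composing with its inverse, we may assume that $\psi$ is the identity on $S$.

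By Proposition~\ref{cover}(4) we have $\psi=\gamma\pi_u\rho$ on $A_0$, where $\gamma(z)=z$. Both $\psi$ and $\pi_u\rho$ are the identity on $\Phi$, so $\gamma$ fixes $E$ pointwise. Thus $\gamma$ extends by the identity on $S$ to an automorphism of $L$, and $\psi=\gamma\pi_u\rho$ on all of $D_0$.
\end{proof}

\section{Generating tuples of diagonal products}

In this section we combine the epimorphisms $\pi_u\co D\to L$ and obtain the groups announced in the introduction. For $Y\subset\Z$ we put
\[U_Y=\{u\in U\mid\deg u\in Y\},\qquad N_Y=\bigcap_{u\in U_Y}\ker\pi_u,\qquad G_Y=D/N_Y.\]
We regard $G_Y$ as the image of $D$ in the Cartesian power $L^{U_Y}$. We write $\kappa_Y\co D\to G_Y$ for the quotient map and $p_u\co G_Y\to L$ for the coordinate projections, so that $p_u\kappa_Y=\pi_u$. All $G_Y$ are finitely generated, and $G_{Y'}$ is a quotient of $G_Y$ whenever $Y'\subset Y$.

\medskip Our main result describes this family.

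\begin{thm}\label{main}
The subgroups $N_Y$ with $Y\subset\Z$ are pairwise distinct, and the following hold.
\begin{enumerate}
\item $G_\Z$ is Hopfian and not condensed.
\item $G_\N$ is not Hopfian.
\item If $Y$ and $\Z\setminus Y$ are infinite, then $G_Y$ is condensed.
\item If $J\subset\Z$ is infinite, then for a comeager set of $Y\in2^J$ the group $G_Y$ is Hopfian, condensed and elementarily equivalent to $G_J$.
\end{enumerate}
\end{thm}

A comeager subset of $2^J$ has cardinality $2^{\aleph_0}$. On the other hand there are only countably many homomorphisms from $D$ to a given countable group. The groups in (4) therefore fall into $2^{\aleph_0}$ isomorphism classes. Taking $J=\Z$ and $J=\N$ we obtain Theorems~\ref{thma} and~\ref{thmb} in the following form.

\begin{cor}
The group $G_\Z$ is not condensed, and it is elementarily equivalent to $2^{\aleph_0}$ pairwise non-isomorphic condensed quotients of itself.
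\end{cor}

\begin{cor}
The group $G_\N$ is not Hopfian, and it is elementarily equivalent to $2^{\aleph_0}$ pairwise non-isomorphic Hopfian quotients of itself.
\end{cor}

The proof of Theorem~\ref{main} rests on two lemmas. The first describes the elements of $G_Y$, and the second describes the generating tuples of $G_Y$ that satisfy the relations of $D_0$.

\begin{lem}\label{support}
The epimorphisms $\pi_u\co D\to L$ have the following properties.
\begin{enumerate}
\item The image of $D$ in $L^U$ contains $\bigoplus_UL$.
\item If $d\in D$ and $q(d)=1$, then $\pi_u(d)=1$ for almost all $u$.
\item If $d\in D$ and $q(d)\ne1$, then $\pi_u(d)\ne1$ for almost all $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $u\in U$ and put $a=c(u^{-1})$. By \eqref{eq:pi} we have $\pi_u(a)=z$, $\pi_{-u}(a)=z^{-1}$ and $\pi_v(a)=1$ for $v\ne\pm u$. Choose $s\in S$ such that $szs^{-1}$ does not commute with $z$, and put
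\[d=[a,\,s(az)s^{-1}]\in D.\]
As $\pi_{-u}(az)=1$, we have $\pi_v(d)=1$ for all $v\neq u$. Moreover $\pi_u(d)=[z,sz^2s^{-1}]$ is a non-trivial element of $S$, so its normal closure is $L$. Since $\pi_u$ is onto, the normal closure of $d$ in $D$ maps onto the $u$-th factor of $L^U$.

(2) The kernel of $q\co D\to T$ is the normal closure of $C$. By \eqref{eq:pi} each element of $C$ is killed by almost all $\pi_u$.

(3) By (2) we may multiply $d$ by an element of $\ker q$. Lifting a reduced expression for $q(d)$, we may thus assume that $d$ is either a non-trivial element of $E$, or a non-empty product of elements taken alternately from $(A\times\zz)\setminus CE$ and $S\setminus E$. Every $\pi_u$ is the identity on $S$, and the preimage of $E\le P$ in $A\times\zz$ is $CE$. Hence $\pi_u(d)\neq1$ by the normal form theorem.
\end{proof}

We note three consequences. By (1) the group $G_Y$ contains $\bigoplus_{U_Y}L$, so the projections $p_u$ have distinct kernels. Again by (1),
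\begin{equation}\label{eq:factor}
N_Y\le\ker\pi_u\quad\text{iff}\quad u\in U_Y.
\end{equation}
Finally let $Y$ be infinite. By (3) the map $q$ induces an epimorphism $\bar q\co G_Y\to T$, and by (2) every element of $\ker\bar q$ has only finitely many non-trivial coordinates.

\begin{lem}\label{index}
Let $Y\subset\Z$ be infinite and let $\psi\co D_0\to G_Y$ be an epimorphism. Then there are an injective map $\tau\co U_Y\to U$ and an isometry $f$ of $\Z$ such that
\begin{enumerate}
\item $\ker(p_u\psi)=\ker(\pi_{\tau(u)}\rho)$ for all $u\in U_Y$, and
\item $\deg\tau(u)=f(\deg u)$ for almost all $u\in U_Y$.
\end{enumerate}
If moreover $f(Y)=Y$ and $\tau(U_Y)\subset U_Y$, then $\ker\psi=\ker(\kappa_Y\rho)$.
\end{lem}

\begin{proof}
Proposition~\ref{list} gives a map $\tau$ satisfying (1). It is injective because $\psi$ is onto and the $p_u$ have distinct kernels.

Composing $\psi$ with an inner automorphism of $G_Y$ does not change the kernels in (1). By Lemma~\ref{tree}, applied to $\bar q\psi\co D_0\to T$, we may therefore assume that $\bar q\psi(A_0)=Q$. By Proposition~\ref{cover}(3) there is $\alpha\in\mathcal A$ with $\bar q\psi=q\alpha\rho$ on $A_0$. So for each of the finitely many generators $x$ of $A_0$, the elements $\psi(x)$ and $\kappa_Y(\alpha\rho(x))$ agree in almost all coordinates. It follows that for almost all $u\in U_Y$ we have
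\[p_u\psi=\pi_u\alpha\rho\quad\text{on }A_0.\]
For these $u$, assertion (1) and \eqref{eq:twist} show that the restrictions of $\pi_{\tau(u)}$ and $\pi_{u^\alpha}$ to $A$ have the same kernel. By \eqref{eq:pi} and \eqref{eq:deg} this gives (2) with $f=f_\alpha$.

Suppose now that $f(Y)=Y$ and $\tau(U_Y)\subset U_Y$. Choose a finite set $F\subset Y$ such that (2) holds on $U_{Y\setminus F}$. There are exactly two units of each degree and $\tau$ is injective, so $\tau$ maps $U_{Y\setminus F}$ onto $U_{Y\setminus f(F)}$. Hence $\tau$ maps $U_F$ into $U_{f(F)}$. These two finite sets have the same size, so $\tau(U_Y)=U_Y$. Intersecting the kernels in (1) gives $\ker\psi=\rho^{-1}(N_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The subgroups $N_Y$ are distinct by \eqref{eq:factor}.

\smallskip (1) For $Y=\Z$ the two additional hypotheses of Lemma~\ref{index} always hold. Thus all epimorphisms from the finitely presented group $D_0$ onto $G_\Z$ have the same kernel, and Proposition~\ref{tests}(2) applies.

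\smallskip (2) As $\pi_u\theta_t=\pi_{ut}$, we have $\theta_t^{-1}(N_\N)=N_{\N+1}$. Hence $G_\N$ is isomorphic to its proper quotient $G_{\N+1}$.

\smallskip (3) Choose $m_i\in Y$ and $n_i\in\Z\setminus Y$ with $|m_i|\to\infty$ and $|n_i|\to\infty$, and put $Y_i=(Y\setminus\{m_i\})\cup\{n_i\}$. Then $N_{Y_i}\ne N_Y$. Since $G_Y$ and $G_{Y_i}$ contain the respective direct sums, we have
\[G_Y\cong L\times L\times G_{Y\setminus\{m_i\}}\cong G_{Y_i}.\]
By Proposition~\ref{tests}(1) it remains to see that $N_{Y_i}\to N_Y$. Let $d\in D$. If $q(d)\ne1$, then $d$ lies in none of these subgroups by Lemma~\ref{support}(3). If $q(d)=1$, then the set $\{\deg u\mid\pi_u(d)\neq1\}$ is finite by Lemma~\ref{support}(2). For large $i$ it contains neither $m_i$ nor $n_i$, and then $d\in N_{Y_i}$ iff $d\in N_Y$.

\smallskip (4) Grouping the coordinates $t^n$ and $-t^n$ together, we regard $G_J$ as a subgroup of $B^J$ with $B=L\times L$. It is countable and contains $\bigoplus_JB$, and $G_J|_Y=G_Y$ for $Y\subset J$. Consider the following conditions on $Y\in2^J$:
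\begin{enumerate}
\item[(a)] $Y$ is large with respect to $G_J$.
\item[(b)] $J\setminus Y$ is infinite.
\item[(c)] $f(Y)\setminus Y$ is infinite for every isometry $f\neq\mathrm{id}$ of $\Z$.
\end{enumerate}
Conditions (a) and (b) define comeager sets. So does (c). Indeed there are only countably many $f$, and for each $f\ne\mathrm{id}$ and each $k$ the condition $|f(Y)\setminus Y|\ge k$ is open. It is also dense: $f$ has at most one fixed point, so after prescribing $Y$ on a finite set we can still pick $n\in J$ such that $n$ and $f(n)$ are distinct and outside this set, and require $n\in Y$ and $f(n)\notin Y$.

Let $Y$ satisfy (a), (b) and (c). By Theorem~\ref{generic} the group $G_Y$ is elementarily equivalent to $G_J$, and by (3) it is condensed. Let $\varphi$ be a surjective endomorphism of $G_Y$. We apply Lemma~\ref{index} to $\psi=\varphi\kappa_Y\rho$. For $u\in U_Y$ the kernel of $\pi_{\tau(u)}$ contains $N_Y$, so $\tau(U_Y)\subset U_Y$ by \eqref{eq:factor}. It follows that $f(Y)\setminus Y$ is finite, and (c) gives $f=\mathrm{id}$. The last assertion of Lemma~\ref{index} now shows that $\ker(\varphi\kappa_Y\rho)=\ker(\kappa_Y\rho)$. Thus $\varphi$ is injective and $G_Y$ is Hopfian.
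\end{proof}

\end{document}
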